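\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{center}\textbf{\textsc{#1}}\end{center}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Ps}{\mathrm{Ps}_2}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Application of the positronium molecule to bounds on the fully-charm tetraquark mass}\\
\vspace*{10mm}
{\bf Abstract}
\end{center}
The structures in the di-$J/\psi$ spectrum raise the question of whether the lowest mass of four charm quarks is exactly twice the charmonium mass. We study it for the colour-exchange Hamiltonian with full colour mixing, using an exact identity that expresses the tetraquark energy through that of an Abelian four-body molecule. For a class of potentials that includes the Cornell potential, we prove that the lowest mass equals the two-meson threshold at every sufficiently large finite number of colours. For three colours and one-gluon exchange, we prove that each tetraquark level is bound by at most half as much as the corresponding level of the positronium molecule $\Ps$, in Coulomb units. The only hypothesis is that $\Ps$ is bound by at most $1/32$ hartree, about twice the published value. The numerically known $\Ps$ spectrum then excludes an S-wave $2^{++}$ bound state, however shallow, and leaves room for one $0^{++}$ state within a few MeV of the threshold.

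\head{1. Introduction}

In 2020 LHCb observed a narrow peak near 6.9 GeV in the di-$J/\psi$ spectrum, together with a broad enhancement that starts at the threshold $2M_{J/\psi}=6.194$ GeV \cite{lhcb}. CMS has since resolved three structures, $X(6600)$, $X(6900)$ and $X(7100)$, and its angular analysis favours $J^{PC}=2^{++}$ \cite{cms}. All three are resonances above the threshold.

The situation at the threshold is less clear. A coupled-channel analysis of the data suggests a further state $X(6200)$, with quantum numbers $0^{++}$ or $2^{++}$ \cite{dong}. A tensor $J/\psi J/\psi$ molecule has been proposed as a candidate \cite{agaev}. Lattice QCD instead finds repulsion in the tensor channel and hints of a virtual state in the scalar channel \cite{lattice}.

One would therefore like to know how light a $cc\bar c\bar c$ state with given quantum numbers can be. Two distant mesons of mass $M$ show that the bottom of the spectrum is at most $2M$. The difficult part is the lower bound, which is the subject of this paper.

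\head{2. Calculation of the lowest di-$J/\psi$ mass}

Obikhod \cite{ob} represented the two $J/\psi$ mesons as vertices of a distinguished triangle and assigned the sum of their masses, 6.2 GeV, to the cone. In a triangle it is the central charge $Z$ that is additive. For a stable cone $C$ of $A$ and $B$ this gives only the upper bound $|Z(C)|\le|Z(A)|+|Z(B)|$. Equality, and the existence of a bound state, are dynamical questions.

Meson interactions are suppressed when the number of colours $N$ is large \cite{largeN}, so no binding is expected in that limit. For $N=3$, variational and Monte Carlo calculations find no bound tetraquark with equal masses \cite{art,clv,aw}. Such calculations approach the energy from above and can miss a shallow state.

The closest analytic work is that of Richard, Valcarce and Vijande. They showed by concavity that a frozen $\bar{\bf 3}{\bf 3}$ colour state is unbound, and they compared tetraquarks qualitatively with $\Ps$ \cite{rvv}. With colour mixing, they used Hall--Post inequalities and three-body numerics to exclude binding by more than 40 MeV in a bottomonium model. They noted that this method cannot exclude binding altogether \cite{hp}. We turn their comparison with $\Ps$ into an inequality that includes colour mixing and is sharp at the threshold. The non-orthogonal colour basis used for this purpose is standard; see, for example, \cite{clv}.

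\stmt{The Hamiltonian.}
Let $1,2$ be quarks and $3,4$ antiquarks, all of mass $m=1$, in an overall singlet of $SU(N)$, $N\ge2$. With colour generators $F_i^a$ and $C_F=(N^2-1)/2N$,
\begin{equation}\label{H}
H=K-\sum_{i<j}t_{ij}V(r_{ij}),\qquad t_{ij}=F_i^aF_j^a/C_F .
\end{equation}
Here $K$ is the kinetic energy in the centre-of-mass frame. The quarkonium potential $V$ is held fixed when $N$ varies. We assume that
\[
V(r)=\sigma r+U(r),\qquad \sigma\ge0,\qquad |U(r)|\le g/r ,
\]
and that $-\Delta+V$ has a lowest eigenvalue $E_0$, separated from the rest of its spectrum by a gap $\gamma>0$. The normalized ground state $\varphi$ is then radial, bounded and exponentially decreasing \cite{simon}. The meson mass is $M=2m+E_0$.

The case $V=-C_F\alpha_s/r$ is potential NRQCD at leading order \cite{aw}. For total spin 2 every pair is in a spin triplet. In that channel a smeared chromomagnetic term can be included in $U$, and $V$ is then the $J/\psi$ potential.

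We write $X(u,v)=\langle u,Xv\rangle$ and $X[u]=X(u,u)$. All operators are defined by closing their quadratic forms on smooth functions of compact support. It suffices to prove form inequalities for such functions.

\stmt{The comparison identity.}
Put
\[
a=V(r_{13})+V(r_{24}),\quad b=V(r_{14})+V(r_{23}),\quad c=V(r_{12})+V(r_{34}),
\]
and define three operators without colour:
\[
D_A=K+a-2E_0,\qquad D_B=K+b-2E_0,\qquad L=K+a+b-c-2E_0 .
\]
The first two describe non-interacting mesons and are non-negative. The third describes a molecule with Abelian charges $(+,+,-,-)$. For $V=-1/r$ it is the Hamiltonian of $\Ps$, measured from the two-atom threshold.

Let $\delta=\max(0,-\inf\operatorname{spec}L)$ be the binding energy of the molecule. It is finite, because $r_{12}+r_{34}\le r_{13}+r_{24}+r_{14}+r_{23}$ and the Coulomb singularities are controlled by $K$.

We have $L=D_A+W_A=D_B+W_B$, where $W_A=b-c$ and $W_B=a-c$. Exchanging the labels 2 and 4 turns $L$ into $D_A-W_A$. Exchanging 2 and 3 turns it into $D_B-W_B$. Since the masses are equal, these operators are unitarily equivalent, and so
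\begin{equation}\label{Wd}
\pm W_A\le D_A+\delta,\qquad \pm W_B\le D_B+\delta .
\end{equation}

The colour singlets are spanned by the unit vectors $|A\rangle=|(13)_1(24)_1\rangle$ and $|B\rangle=|(14)_1(23)_1\rangle$, with $\langle A|B\rangle=1/N$. On singlets,
\[
t_{13}=t_{24},\quad t_{14}=t_{23},\quad t_{12}=t_{34},\quad t_{12}+t_{13}+t_{14}=-1 .
\]
Moreover $t_{13}|A\rangle=-|A\rangle$ and $t_{14}|B\rangle=-|B\rangle$. Hence
\[
\langle A|t_{13}|B\rangle=\langle A|t_{14}|B\rangle=-1/N,\qquad \langle A|t_{12}|B\rangle=1/N .
\]
The mean of $t_{ij}$ vanishes when $i$ and $j$ belong to different singlet pairs. The colour matrix elements of $H-2E_0$ are therefore $D_A$ and $D_B$ on the diagonal, and $L/N$ off the diagonal.

For a general state $\psi=u|A\rangle+v|B\rangle$ put $Q=(H-2E_0)[\psi]$. Then
\begin{align}
NQ&=ND_A[u]+ND_B[v]+2\operatorname{Re}L(u,v)\label{Q1}\\
&=L[u+v]+\big((N-1)D_A-W_A\big)[u]+\big((N-1)D_B-W_B\big)[v].\label{Q2}
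\end{align}
The second line follows from $2\operatorname{Re}L(u,v)=L[u+v]-L[u]-L[v]$. Similarly,
\begin{equation}\label{norm}
N\|\psi\|^2=(N-1+\theta)\rho,\qquad \rho=\|u\|^2+\|v\|^2,\qquad \theta=\frac{\|u+v\|^2}{\rho}\in[0,2].
\end{equation}

A \emph{sector} $\Gamma$ is specified by the total orbital momentum $\ell$, the parity, and the spins $s_{12},s_{34}$ of the quark pair and the antiquark pair. Let $P_{12}$ exchange the positions of the quarks. Exchanging both their positions and their colours sends $(u,v)$ to $(P_{12}v,P_{12}u)$. By the Pauli principle this multiplies $\psi$ by $(-1)^{s_{12}}$. Thus $w=u+v$ satisfies $P_{12}w=(-1)^{s_{12}}w$, which is the Pauli condition for two electrons of total spin $s_{12}$. The same holds for the antiquarks. So \emph{the map $\psi\mapsto u+v$ takes each sector of the tetraquark into the same sector of the molecule}.

Let $B_n^\Gamma(N)$ be the $n$-th binding energy in $\Gamma$, that is, the negative part of the $n$-th min--max value of $H-2E_0$. Let $\delta_n^\Gamma$ be the same quantity for $L$.

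\stmt{The upper bound.}
We use the coordinates
\begin{gather*}
r=r_1-r_3,\qquad r'=r_2-r_4,\qquad x=\tfrac12(r_1+r_3-r_2-r_4),\\
y=\tfrac12(r-r'),\qquad z=\tfrac12(r+r').
\end{gather*}
The vector $x$ joins the mesons of the pairing $A$, and $y$ joins those of the pairing $B$. With $\tau=-\frac12\Delta_x$,
\begin{align}
D_A&=\tau+(-\Delta_r+V(|r|)-E_0)+(-\Delta_{r'}+V(|r'|)-E_0),\label{DA}\\
W_A&=V(|x+z|)+V(|x-z|)-V(|x+y|)-V(|x-y|).\label{WA}
\end{align}
Put $\Phi=\varphi(r)\varphi(r')$, and let $\langle\cdot\rangle$ denote the average over $r,r'$ with weight $\Phi^2$. By (\ref{DA}), every function in the spectral subspace $D_A<\gamma$ has the form $\Phi h(x)$.

Take $u=\Phi f(|x|/R)$, with $f$ smooth and supported in $(1,2)$, and cut $\Phi$ off smoothly to $|r|,|r'|<R/2$. Take $v=\pm P_{12}u$. Since $P_{12}$ interchanges $x$ and $-y$, the supports of $u$ and $v$ are disjoint. Hence $Q/\|\psi\|^2=D_A[u]/\|u\|^2\to0$ as $R\to\infty$. In the even-parity S-wave sectors with $s_{12}=s_{34}=0$ or $1$, the bottom of the mass spectrum is therefore at most $2M$.

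\stmt{Theorem 1.}
\emph{For every $N\ge2$, the four-quark mass spectrum is bounded below by $2M-3\delta/(N+1)$. Moreover, $(N+1)B_n^\Gamma(N)$ is non-increasing in $N$.}

\medskip\noindent\emph{Proof.}
Equations (\ref{Wd}) and (\ref{Q2}) give $NQ\ge-\delta(1+\theta)\rho$. On $[0,2]$ we have $(1+\theta)/(N-1+\theta)\le3/(N+1)$. With (\ref{norm}) this proves the first claim.

Let $N'>N$. Suppose that, with $N'$ colours, $Q\le-\beta\|\psi\|^2$ on an $n$-dimensional space of pairs $(u,v)$ in $\Gamma$, where $\beta>0$. The right side of (\ref{Q1}) increases with $N$. With $N$ colours the same pairs therefore satisfy
\[
NQ\le-\beta(N'-1+\theta)\rho\le-\beta\,\frac{N'+1}{N+1}\,(N-1+\theta)\rho .
\]
The min--max principle gives the second claim. $\square$

\stmt{Theorem 2.}
\emph{The constant $\Lambda=\sup_x|x|^2\langle y^2W_A^2\rangle$ is finite. Put}
\[
\mu=\sqrt{8\gamma\langle y^2\rangle}+8\sqrt\Lambda,\qquad N_0=2+3\delta/\gamma+2\mu .
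\]
\emph{For every $N\ge N_0$, the bottom of the four-quark mass spectrum is exactly $2M$.}

\medskip\noindent\emph{Proof.}
Since $0\le|x+z|+|x-z|-2|x|\le z^2/|x|$, the linear part of $|x|W_A$ has modulus at most $\sigma(y^2+z^2)$. The other terms obey $|x|\,|U(|x\pm z|)|\le g(1+|z|/|x\pm z|)$, and likewise with $y$ in place of $z$. An inverse square is locally integrable in three dimensions, and $\Phi$ is bounded and decreases exponentially. Thus $\Lambda<\infty$.

Write $u=\chi+\tilde u$, where $\chi=\Phi h$ is the projection of $u$ on the subspace $D_A<\gamma$. Write $v=\chi'+\tilde v$ in the same way, using $D_B$. By (\ref{Wd}),
\[
(L+\delta)[\tilde u]\le2(D_A+\delta)[\tilde u]\le2(1+\delta/\gamma)D_A[u],
\]
and similarly for $\tilde v$. The Cauchy--Schwarz inequality for the non-negative form $L+\delta$, together with $\gamma\|\tilde u\|\|\tilde v\|\le\sqrt{D_A[u]D_B[v]}$, gives
\[
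|L(\tilde u,\tilde v)|\le(2+3\delta/\gamma)\sqrt{D_A[u]D_B[v]} .
\]

Next, $L\chi=\Phi\,\tau h+W_A\Phi h$ and $\|\tau h\|^2\le\gamma\,\tau[h]$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|h/|x|\|^2\le8\tau[h],\qquad \|v/|y|\|^2\le8D_B[v].
\end{equation}
Since $\tau[h]\le D_A[u]$, it follows that
\[
|L(\chi,v)|\le\big\||y|L\chi\big\|\,\big\|v/|y|\big\|\le\mu\sqrt{D_A[u]D_B[v]} .
\]
Exchanging the labels 3 and 4 gives the same bound for $L(\tilde u,\chi')$. Adding the three terms, we find $|L(u,v)|\le N_0\sqrt{D_A[u]D_B[v]}$. By (\ref{Q1}),
\[
NQ\ge(N-N_0)(D_A[u]+D_B[v])\ge0 .
\]
The matching upper bound was shown above. $\square$

\medskip
The constant $N_0$ is too large for the physical case. For $N=3$ we return to (\ref{Q2}), whose last two terms are non-negative if $W_A\le2D_A$ and $W_B\le2D_B$. So we must remove the additive constant from (\ref{Wd}), at the cost of a factor of at most 2.

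From now on $V=-C_F\alpha_s/r$, and energies are in units of $m(C_F\alpha_s)^2$. Then $V=-1/r$, $E_0=-1/4$, $\gamma=3/16$ and $\varphi^2=e^{-r}/8\pi$.

\stmt{Lemma.}
\emph{If $\delta\le1/32$, then $\pm W_A\le\kappa D_A$ and $\pm W_B\le\kappa D_B$, where}
\[
\kappa^2=\frac{13}{2}-\frac{26}{3\pi}=3.74\ldots<4 .
\]

\noindent\emph{Proof.}
By symmetry it suffices to treat $D=D_A$ and $W=W_A$. Put $\eta=1/32$. By (\ref{Wd}),
\begin{equation}\label{CS}
|W(u,u')|^2\le(D+\eta)[u]\;(D+\eta)[u'] .
\end{equation}

\emph{Step 1: parities.} Each of the reflections $r\to-r$ and $r'\to-r'$ commutes with $D$ and, by (\ref{WA}), reverses the sign of $W$. Decompose $u$ according to these two parities. Then $D[u]$ is the sum of the four diagonal terms, and
\begin{equation}\label{par}
W[u]=2\operatorname{Re}W(u_{++},u_{--})+2\operatorname{Re}W(u_{+-},u_{-+}).
\end{equation}
A meson of odd orbital parity is excited. Hence $D\ge3/16$ on the two mixed components, and $D\ge3/8$ on $u_{--}$. In particular, (\ref{CS}) gives
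\begin{equation}\label{mixed}
|W(u_{+-},u_{-+})|\le\tfrac76\sqrt{D[u_{+-}]D[u_{-+}]} .
\end{equation}
It remains to treat $u_{++}$, on which $D$ has no gap.

\emph{Step 2: an integral.} The Fourier transform of $W$ in $x$ is
\[
\frac{16\pi}{k^2}\,\sin\frac{k\cdot r}{2}\,\sin\frac{k\cdot r'}{2},
\]
and $\langle\sin^2(k\cdot r/2)\rangle=\frac12[1-(1+k^2)^{-2}]$. By Plancherel's theorem,
\begin{align}
\int\langle W^2\rangle\,d^3x&=32\int_0^\infty\Big[\frac{k^2}{(1+k^2)^2}+\frac{2k^2}{(1+k^2)^3}+\frac{k^2}{(1+k^2)^4}\Big]dk\nonumber\\
&=32\pi\Big(\frac14+\frac18+\frac1{32}\Big)=13\pi .\label{13pi}
\end{align}

\emph{Step 3: separation of slow mesons.} Let $G(t)=(\eta-t)/(\eta+t)$ for $0\le t\le\eta$, and $G(t)=0$ for $t>\eta$. Put
\[
\chi=G(D)u_{++},\qquad \tilde u=u_{++}-\chi,\qquad \xi^2=\big(DG(D)\big)[u_{++}] .
\]
For all $t\ge0$ we have $(t+\eta)(1-G(t))^2\le2t(1-G(t))$, with equality for $t\le\eta$. Hence $(D+\eta)[\tilde u]\le2(D[u_{++}]-\xi^2)$. Also $(D+\eta)[u_{--}]\le\frac{13}{12}D[u_{--}]$. By (\ref{CS}),
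\begin{equation}\label{fast}
|W(\tilde u,u_{--})|^2\le\tfrac{13}{6}\,\big(D[u_{++}]-\xi^2\big)\,D[u_{--}] .
\end{equation}

Let $f(x)=\int\Phi\,u_{++}\,d^3r\,d^3r'$. Since $\eta<\gamma$, we have $\chi=\Phi h$ with $\hat h(p)=G(p^2/2)\hat f(p)$, and
\[
\xi^2=\int\frac{d^3p}{(2\pi)^3}\,\frac{p^2}{2}\,G(p^2/2)\,|\hat f(p)|^2 .
\]
Fourier inversion and the Cauchy--Schwarz inequality give $\sup|h|^2\le I\xi^2$, where
\[
I=\int\frac{d^3p}{(2\pi)^3}\,\frac{G(p^2/2)}{p^2/2}
=\frac1{4\pi^2}\int_0^1\frac{1-t^2}{1+t^2}\,dt=\frac{\pi-2}{8\pi^2} .
\]
By (\ref{13pi}), $\|W\chi\|^2\le13\pi I\xi^2$. Since $\|u_{--}\|^2\le\frac83D[u_{--}]$,
\begin{equation}\label{slow}
|W(\chi,u_{--})|^2\le\Big(\frac{13}{3}-\frac{26}{3\pi}\Big)\,\xi^2\,D[u_{--}] .
\end{equation}

\emph{Step 4: summation.} The numerical coefficients in (\ref{fast}) and (\ref{slow}) add up to $\kappa^2$. Adding the square roots and applying the Cauchy--Schwarz inequality in $\mathbb R^2$, we get
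\[
|W(u_{++},u_{--})|\le\kappa\sqrt{D[u_{++}]D[u_{--}]} .
\]
Since $7/6<\kappa$, equations (\ref{par}) and (\ref{mixed}) now give $|W[u]|\le\kappa D[u]$. $\square$

\stmt{Theorem 3.}
\emph{Let $V=-1/r$ and suppose that $\delta\le1/32$. Then, for all $N\ge3$, all sectors $\Gamma$ and all $n$,}
\begin{equation}\label{main}
B_n^\Gamma(N)\le\frac{2}{N+1}\,\delta_n^\Gamma .
\end{equation}
\emph{If $\delta_1^\Gamma=0$, there is also no normalizable eigenstate of mass exactly $2M$ in $\Gamma$.}

\medskip\noindent\emph{Proof.}
Put $w=u+v$. The Lemma and (\ref{Q2}) give
\begin{equation}\label{comp}
NQ\ge L[w]+(N-1-\kappa)\big(D_A[u]+D_B[v]\big),
\end{equation}
where $N-1-\kappa>0$. Suppose that $Q\le-\beta\|\psi\|^2$ on an $n$-dimensional subspace of $\Gamma$, with $\beta>0$. By (\ref{norm}) and $\theta\le2$,
\[
L[w]\le-\beta(N-1+\theta)\rho\le-\beta\,\frac{N+1}{2}\,\|w\|^2 .
\]
The first inequality shows that $w\ne0$ when $\psi\ne0$. The functions $w$ therefore form an $n$-dimensional subspace of the sector $\Gamma$ of the molecule. The min--max principle gives (\ref{main}).

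If $\delta_1^\Gamma=0$, then $L[w]\ge0$. By (\ref{comp}) and Hardy's inequality,
\[
8NQ\ge(N-1-\kappa)\big(\|u/|x|\|^2+\|v/|y|\|^2\big).
\]
By Fatou's lemma this extends to the whole form domain in $\Gamma$. So $Q=0$ forces $\psi=0$. $\square$

\medskip
For three colours we obtain the following criterion:
\begin{itemize}
\item if $\Ps$ has no level below $-1/2$ in a sector, the tetraquark has no bound state of mass at most $2M$ in that sector;
\item if $\Ps$ has $n$ such levels, the tetraquark has at most $n$ levels below $2M$, and each is bound by at most half as much.
\end{itemize}

\stmt{Application to charm.}
We use two published results on $\Ps$, in atomic units. Both come from numerical calculations, and we do not prove them.

(P1) The ground state has $\ell=0$, $s_{12}=s_{34}=0$ and energy $-0.516004$, so that $\delta=0.016004$, or 0.4355 eV \cite{uvs,wen}. The hypothesis of Theorem 3 requires only that the binding be at most 0.85 eV.

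(P2) For $\ell\le2$ and either parity, the ground state is the only level below $-1/2$. The other three bound states lie between $-0.34$ and $-0.31$, and are bound only relative to a higher threshold \cite{su}. Consistently with this, two spin-aligned positronium atoms repel, with a scattering length of about 3 \cite{imv}.

The S-wave tensor state has $s_{12}=s_{34}=1$, so $\delta_1^\Gamma=0$ by (P2). Theorem 3 and the upper bound fix the bottom of its spectrum:
\begin{equation}\label{tensor}
M_{\min}({}^5S_2,\,2^{++})=2M .
\end{equation}
This value is the edge of the continuum, and no bound state lies at or below it. Among all sectors with $\ell\le2$, at most one level can lie below $2M$. It would be a scalar with $s_{12}=s_{34}=0$. From (P1) alone,
\begin{equation}\label{scalar}
2M-0.00801\,m(C_F\alpha_s)^2\le M_{\min}(0^{++})\le2M ,
\end{equation}
and the same lower bound holds in every sector. The allowed binding is 1.6\% of the combined binding energy of the two mesons.

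We fix $m$ by $M=2m-\frac14m(C_F\alpha_s)^2=M_{J/\psi}=3.097$ GeV. Then (\ref{tensor}) equals 6.194 GeV. For $\alpha_s=0.3$ we have $m=1.58$ GeV, and the interval (\ref{scalar}) has width 2.0 MeV. For $\alpha_s=0.5$ we have $m=1.64$ GeV and a width of 5.8 MeV, so that
\[
6.188\ \mathrm{GeV}\le M_{\min}(0^{++})\le6.194\ \mathrm{GeV}.
\]

\head{3. Conclusions}

The value $2M_{J/\psi}$ was obtained in \cite{ob} by adding two masses. The identity (\ref{Q2}) supplies the missing lower bound from the four-quark dynamics, with colour mixing and without a diquark or molecular approximation. Unlike the Hall--Post bounds, it can exclude arbitrarily weak binding.

Theorems 1 and 2 need no numerical input and allow linear confinement. They show that the lowest mass is exactly $2M$ from some finite number of colours onward. For three colours and one-gluon exchange, Theorem 3 reduces the question to the spectrum of $\Ps$. Given (P1) and (P2), 6.194 GeV is the exact bottom of the S-wave tensor spectrum, but it is a threshold and not the mass of a bound state. Only the scalar channel can hold an S-wave state below it. This agrees with the pattern of repulsion and attraction found on the lattice \cite{lattice}.

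The result for three colours has limits. It rests on the numerically established spectrum of $\Ps$. It does not exclude the one shallow scalar level, although numerical searches \cite{clv,aw} do not find it. Equations (\ref{tensor}) and (\ref{scalar}) concern the leading-order Hamiltonian, and for real charm quarks the confining, spin-dependent and light-hadron effects can exceed the width of (\ref{scalar}). Resonances and virtual states are not constrained. Thus a tensor $X(6200)$ bound below the threshold, or a scalar one bound by more than a few MeV, would require forces beyond static one-gluon exchange.

\end{document}
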